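\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Complex Banach spaces with numerical index 1 have trivial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every infinite dimensional complex Banach space with
numerical index 1, or just with the alternative Daugavet property,
contains $\ell_1^n$'s uniformly. Neither reflexivity nor the
Radon-Nikod\'ym property is assumed. This is a local version, for
complex scalars, of the theorem that the dual of such a real space
contains $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach space with unit ball $B_X$, unit sphere $S_X$ and
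dual $X^*$. The scalars are complex unless we say otherwise, and
$\mathbb T$ is the unit circle. For a bounded operator $T$ on $X$ put
$v(T)=\sup\{|x^*Tx| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}$. The
{\bf numerical index} $n(X)$ is the infimum of $v(T)$ over the
operators of norm one. The space $X$ has the {\bf alternative Daugavet
property} \cite{MO} if $v(T)=\|T\|$ for every $T$ of rank one. Using
$k$-homogeneous polynomials, or uniformly continuous holomorphic maps
on $B_X$, instead of operators, one gets the indices $n^{(k)}(X)$ and
$n_u(X)$ studied in \cite{Lee}. Both are at most $n(X)$. So $X$ has the
alternative Daugavet property as soon as one of these indices is 1.

Write $ext(K)$ for the set of extreme points of $K$. By a theorem of
McGregor \cite{MG}, in finite dimensions $n(X)=1$ means exactly that
$|x^*(x)|=1$ on $ext(B_X)\times ext(B_{X^*})$. Conditions of this kind
under the Radon-Nikod\'ym property were found in \cite{LMP} for $n(X)$
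and in \cite{Lee} for $n^{(k)}(X)$ and $n_u(X)$. A basic problem is to
decide what they imply about the isomorphic structure of $X$ (see
\cite{KMP}). The value 1 is special here, since every separable space
has equivalent norms with numerical index arbitrarily close to 1
\cite{FMP}.

Much is known for real scalars. L\'opez, Mart\'{\i}n and Pay\'a
\cite{LMP} proved that a reflexive real space with numerical index 1 is
finite dimensional. Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and
Shepelska \cite{AKMMS} proved that $X^*$ contains $\ell_1$ whenever $X$
is an infinite dimensional real space with the alternative Daugavet
property. Both proofs use that $\{-1,1\}$ is discrete, and they do not
apply to the circle. For complex scalars even the reflexive question is
open (see \cite{PRS}).

In this paper we prove the local form of the complex statement:
\emph{an infinite dimensional complex Banach space with the alternative
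Daugavet property contains $\ell_1^n$'s uniformly}
(Theorem~\ref{main}). So no infinite dimensional space of nontrivial
type can be renormed to have numerical index 1. Besides the uniformly
convex spaces, this class contains nonreflexive ones, such as those of
James \cite{J} and of Pisier and Xu \cite{PX}. We do not obtain a copy
of $\ell_1$ in $X^*$, and the case of reflexive spaces of trivial type
remains open.

We shall work with the following symmetric form of McGregor's
condition. A set $A$ is {\bf balanced} if $\mathbb TA=A$.

\begin{definition}
Let $Y$ and $Z$ be Banach spaces with a bilinear form $\pa{\cdot}{\cdot}$
which embeds each of them isometrically in the dual of the other. Let
$U\subset B_Y$ and $V\subset B_Z$ be balanced. We call $(Y,Z,U,V)$ a
{\bf unimodular pair} if $B_Y$ and $B_Z$ are the norm closed convex
hulls of $U$ and $V$, and
\[ |\pa uv|=1\qquad (u\in U,\ v\in V). \]
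\end{definition}

The proof has three parts. First we obtain a unimodular pair from the
alternative Daugavet property. Next we prove an inequality which holds
in every such pair and involves only real parts. Finally, assuming
nontrivial type, we construct elements of $U$ and $V$ whose second
differences violate this inequality. What replaces discreteness is the
identity $2\re d=-|d|^2$ for $|1+d|=1$.

Recall that $Y$ {\bf contains $\ell_1^n$'s uniformly} if it contains a
$(1+\epsilon)$-isomorphic copy of $\ell_1^n$ for all $n$ and
$\epsilon>0$. It has {\bf nontrivial type} if it has Rademacher type $p$
for some $p>1$. We use the following known results.

\medskip
(A) If $Y$ does not contain $\ell_1$, then every bounded sequence in $Y$
has a weakly Cauchy subsequence \cite{R,Dor}, and $B_{Y^*}$ is the norm
closed convex hull of its extreme points \cite{Hay}.

\smallskip
(B) The space $Y$ has nontrivial type if and only if it does not contain
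$\ell_1^n$'s uniformly. In this case $Y^*$ has nontrivial type, $Y$ has
finite cotype, and Gaussian averages in $Y$ are dominated by a multiple
of Rademacher averages. All exponents and constants depend only on a
pair $(n,\epsilon)$ for which $Y$ has no $(1+\epsilon)$-copy of
$\ell_1^n$ (see \cite{MP} and \cite[Chapters 12 and 13]{DJT}).

\smallskip
(C) If $Y$ has nontrivial type, there are $\phi>0$ and $M_0$ such that,
for any commuting contractive projections $P_1,\dots,P_N$ on any
subspace of $Y$,
\[ H_t=\prod_{j=1}^N\big(P_j+e^{-t}(\mathrm{Id}-P_j)\big)
\quad\mbox{satisfies}\quad \|H_t\|\le M_0\quad\mbox{for } |\arg t|\le\phi .\]
This is the main step in Pisier's $K$-convexity theorem
\cite[Section 1]{P} (see also \cite{Mau}). Pisier's lemma on commuting
projections gives $\|(\mathrm{Id}-H_t)^m\|\le K\rho^m$ for $t\ge0$ and
$m\ge 1$, with $K$ and $\rho<2$ depending only on $Y$. The
Beurling-Kato theorem then gives the bound in a sector.

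\smallskip
(D) If $Y$ is infinite dimensional and has nontrivial type, then the
underlying real space contains uniformly complemented $\ell_2^n$'s
\cite{FT,P}. So there is $C\ge1$ such that for each $n$ we can find
$e_1,\dots,e_n\in Y$ and $e_1^*,\dots,e_n^*\in Y^*$ with
$\re e_k^*(e_i)=\delta_{ik}$ and
\[ \Big\|\sum\lambda_ie_i\Big\|\le C\|\lambda\|_2,\qquad
\Big\|\sum\lambda_ie_i^*\Big\|\le C\|\lambda\|_2\qquad(\lambda\in\mathbb R^n).\]

\section{Main results}

McGregor's condition for $B_{X^*}$ and $B_{X^{**}}$ can fail in a space
with numerical index 1, even when the dual is separable \cite{BKMW}. We
begin by showing that this cannot happen in the absence of $\ell_1$.

\begin{proposition}\label{mcgregor}
Let $X$ be a separable Banach space with the alternative Daugavet
property. Suppose that neither $X$ nor $X^*$ contains $\ell_1$. Then
\[ \big(X^*,\ X^{**},\ ext(B_{X^*}),\ ext(B_{X^{**}})\big) \]
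is a unimodular pair.
\end{proposition}
\begin{proof}
By (A) we only have to check the condition on the moduli. Let $A$ be the
weak-$*$ closure of $ext(B_{X^{**}})$. A separable space without
$\ell_1$ which has the alternative Daugavet property is lush
\cite{AKMMS}. In a separable lush space there is a norming set
$B\subset S_{X^*}$ such that $|a(b)|=1$ for all $a\in ext(B_{X^{**}})$
and $b\in B$ \cite[Theorem~4.3]{KMMP}. We may take $B$ balanced.

Fix $g\in ext(B_{X^*})$. By Milman's converse of the Krein-Milman
theorem, $g$ is the weak-$*$ limit of a sequence $\{b_n\}$ in $B$. By (A)
we may assume that $\{b_n\}$ is weakly Cauchy. Let $\epsilon>0$ and let
$W\subset X^{**}$ be a weak-$*$ open set which meets $A$. It is enough to
find $x\in B_X\cap W$ with $|g(x)|\ge1-4\epsilon$.

The weak-$*$ closed sets
$A_m=\{a\in A: |a(b_n-b_m)|\le\epsilon \mbox{ for all } n\ge m\}$ cover
$A$. By the Baire theorem there are $m$ and a weak-$*$ open set
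$W'\subset W$ with $\emptyset\ne W'\cap A\subset A_m$. Choose
$a\in W'\cap ext(B_{X^{**}})$. Let $C_0$ and $C_1$ be the weak-$*$ closed
convex hulls of $A\setminus W'$ and $A_m$. Then $B_{X^{**}}$ is the
convex hull of $C_0\cup C_1$, and $a\notin C_0$ by Milman's theorem.
Since $a$ is extreme, it lies outside the weak-$*$ compact set
\[ K=\{\lambda z_0+(1-\lambda)z_1 : z_0\in C_0,\ z_1\in C_1,\
\epsilon\le\lambda\le1\}. \]
Every $z\in B_{X^{**}}\setminus K$ satisfies $|z(b_n-b_m)|\le3\epsilon$
for $n\ge m$. As $|a(b_m)|=1$, the Goldstine theorem gives
$x\in (B_X\cap W)\setminus K$ with $|b_m(x)|>1-\epsilon$. Hence
$|g(x)|=\lim_n|b_n(x)|\ge1-4\epsilon$.
\end{proof}

Nontrivial type allows us to enlarge a unimodular pair in two ways.

\begin{proposition}\label{enlarge}
\ \begin{enumerate}
\item Let $(Y,Z,U,V)$ be a unimodular pair and let $Y$ have nontrivial
type. Then there is a weak-$*$ compact set $V_1\supset V$ such that
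$(Y,Y^*,U,V_1)$ is a unimodular pair. There are also weak-$*$ compact
sets $\tilde U\supset U$ and $\tilde V\supset V$ such that
$(Y^{**},Y^{***},\tilde U,\tilde V)$ is a unimodular pair.
\item If all the spaces in a sequence of unimodular pairs have type
$p>1$ with a common constant, then an ultraproduct of these pairs is a
unimodular pair.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $V_1=\{t\in B_{Y^*}: |t(u)|=1\mbox{ for all }u\in U\}$. This set
is weak-$*$ compact, balanced and norming, so it contains
$ext(B_{Y^*})$. The first assertion follows from (A). Apply it twice
more, exchanging the two sides each time, to get the second.

(2) We use Maurey's empirical method. A convex combination $x$ of
elements of $U$ is the mean of a random element $\xi$ of $U$. If
$\xi_1,\dots,\xi_k$ are independent copies of $\xi$ and $T_p$ is the type
constant, then
\begin{equation}\label{maurey}
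\mathbb E\Big\|x-\frac1k\sum_{i=1}^k\xi_i\Big\|\le 2T_p\,k^{1/p-1}.
\end{equation}
So every point of $B_Y$ is within $\epsilon$ of an average of $k$
elements of $U$, where $k$ depends only on $\epsilon$, $p$ and $T_p$. The
same holds for $B_Z$. This property passes to the ultraproduct, and the
other conditions are clear.
\end{proof}

The next inequality holds in every unimodular pair. Notice that the
norms of $y$ and $f$ do not appear in it.

\begin{proposition}\label{ineq}
Let $(Y,Z,U,V)$ be a unimodular pair, and let $a\in U$ and $b\in V$
satisfy $\pa ab=1$. Suppose that $y\in Y$ and $f\in Z$ satisfy
$\pa yb=\pa af=0$ and
\[ 0\le\re\frac{\pa yv}{\pa av}\le\mu\quad(v\in V),\qquad
0\le\re\frac{\pa uf}{\pa ub}\le\nu\quad(u\in U). \]
Then $\re\pa yf\ge-16\mu\nu$.
\end{proposition}
\begin{proof}
Let $F$ and $F'$ be the closed convex hulls of $\{u\in U:\pa ub=1\}$ and
$\{v\in V:\pa av=1\}$. Let $\Gamma$ and $\Gamma'$ be the closed convex
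cones generated by $a-F$ and $b-F'$. For $x\in F$ and $g\in F'$ we have
$\pa{a-x}{b-g}=\pa xg-1$. Hence
\begin{equation}\label{cones}
\re\pa\gamma{\gamma'}\le0\qquad(\gamma\in\Gamma,\ \gamma'\in\Gamma').
\end{equation}

For $x\in B_Y$ and $v\in V$ put $\sigma_x(v)=(1-|\pa xv|^2)^{1/2}$. We
claim that
\begin{equation}\label{cov}
\operatorname{dist}\big(\overline{\pa xb}\,x,\ F\big)\le
\sigma_x(b)\,\sup_{v\in V}\sigma_x(v).
\end{equation}
By continuity we may assume that $x=\sum p_iu_i$ is a convex combination
of elements of $U$. Then $x'=\sum p_i\overline{\pa{u_i}b}\,u_i$ belongs
to $F$, and
\[ x'-\overline{\pa xb}\,x=\sum p_i\overline{\pa{u_i-x}b}\,(u_i-x). \]
Since $|\pa{u_i}v|=1$, we have $\sum p_i|\pa{u_i-x}v|^2=\sigma_x(v)^2$ for
every $v\in V$. As $V$ is norming, the Cauchy-Schwarz inequality gives
(\ref{cov}).

We apply (\ref{cov}) twice, with $s>0$ tending to $0$. First let
$x=(a-sy)/\rho$, where $\rho^2=1+s^2\|y\|^2$. Then $x\in B_Y$ by the
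hypothesis. Moreover $\sigma_x(b)=O(s)$ and
$\sup_v\sigma_x(v)=O(s^{1/2})$. So
$\operatorname{dist}(a-sy,F)=O(s^{3/2})$, which shows that $y\in\Gamma$.

Next let $x=(a+sy)/\rho$, where $\rho^2=1+2s\mu+s^2\|y\|^2$. Again
$x\in B_Y$, and $\sigma_x(v)^2\le1-\rho^{-2}\le2s\mu+O(s^2)$ for all
$v\in V$. Since $\overline{\pa xb}\,x=\rho^{-2}(a+sy)$, there is
$x'\in F$ with $\|a+sy-x'\|\le4s\mu+O(s^2)$. Put $d=(a+sy-x')/s$. Then
\[ \|d\|\le4\mu+O(s),\qquad d-y\in\Gamma,\qquad d=(d-y)+y\in\Gamma. \]

By symmetry $f\in\Gamma'$, and there is $d'\in Z$ with
$\|d'\|\le4\nu+O(s)$ and $d'-f\in\Gamma'$. Now (\ref{cones}) gives
\[ \re\pa yf\ge\re\pa df\ge\re\pa d{d'}\ge-16\mu\nu-O(s). \]
Letting $s\to0$ finishes the proof.
\end{proof}

To build $y$ and $f$ we need some notation. Let $(Y,Z,U,V)$ be a
unimodular pair and $I$ a finite set. A family $(u_S)_{S\subset I}$ in
$U$ is a {\bf cube} if
\[ \Big\|\sum_Sc_Su_{S\setminus\{j\}}\Big\|\le\Big\|\sum_Sc_Su_S\Big\| \]
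for all $j\in I$ and all scalars $c_S$. As in the Hoeffding
decomposition, we put
\[ \Delta_T=\sum_{S\subset T}(-1)^{|T\setminus S|}u_S,\qquad
\mbox{so that}\qquad u_S=\sum_{T\subset S}\Delta_T. \]
We write $\Delta_j$ for $\Delta_{\{j\}}$ and $\Delta_{ij}$ for
$\Delta_{\{i,j\}}$, where $i\ne j$. The cube is {\bf $\eta$-flat} if all
the vectors $\Delta_j$ and $\Delta_{ij}$ have norm at most $\eta$. The
restriction of a cube to the subsets of some $I'\subset I$ is again a
cube. Cubes in $V$ are defined in the same way, and we mark the objects
attached to them with a prime.

\begin{proposition}\label{hoeffding}
Let $(Y,Z,U,V)$ be a unimodular pair and let $Y$ have nontrivial type.
There are numbers $M$ and $D(\eta)\ge1$, $\eta>0$, such that every cube
in $U$ has the following properties.
\begin{enumerate}
\item If $|z_j|\le1$ and $|w_j|\le1$ for all $j\in I$, then
\[ \Big\|\sum_jz_j\Delta_j\Big\|\le M\qquad\mbox{and}\qquad
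\Big\|\sum_{i\ne j}z_iw_j\Delta_{ij}\Big\|\le M. \]
\item There is $J\subset I$ with $|J|\le D(\eta)$ such that the
restriction of the cube to $I\setminus J$ is $\eta$-flat.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The formula $P_ju_S=u_{S\setminus\{j\}}$ defines commuting
contractive projections on the span of the cube. We have
$P_j\Delta_T=0$ for $j\in T$ and $P_j\Delta_T=\Delta_T$ otherwise. So
$H_tu_S=\sum_{T\subset S}e^{-t|T|}\Delta_T$. Choose $t_0>0$ so that the
segment $\{t_0+i\theta:|\theta|\le\pi\}$ lies in the sector of (C).
Taking Fourier coefficients in $\theta$, we see that
\[ R_k(S)=\sum_{T\subset S,\ |T|=k}\Delta_T \]
has norm at most $M_0e^{kt_0}$. For disjoint sets $A,B\subset I$,
\[ \sum_{i\in A,\,j\in B}\Delta_{ij}=R_2(A\cup B)-R_2(A)-R_2(B). \]
For arbitrary $A$ and $B$, the sum over $i\in A$, $j\in B$, $i\ne j$
consists of two such sums and $2R_2(A\cap B)$. This proves (1) for
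coefficients in $\{0,1\}$. Convexity gives it for coefficients in
$[0,1]$. The general case follows by separating the positive and
negative parts of the real and imaginary parts.

(2) Let $\{i_1,j_1\},\dots,\{i_n,j_n\}$ be disjoint pairs and let
$\epsilon_m=\pm1$. Apply (1) with $z_{i_m}=\epsilon_m\delta_m$,
$w_{j_m}=\delta_m$ and all other coefficients zero, and average over the
signs $\delta_m$. We get $\|\sum_m\epsilon_m\Delta_{i_mj_m}\|\le M$. Let
$Y$ have cotype $q<\infty$ with constant $C_q$. Then a family of disjoint
pairs with $\|\Delta_{ij}\|>\eta$ has at most $(C_qM/\eta)^q$ members. The
same bound holds for the number of indices $j$ with $\|\Delta_j\|>\eta$.
Let $J$ consist of these indices and of the points of a maximal family of
such disjoint pairs.
\end{proof}

For a cube and a choice of signs $z\in\{-1,1\}^I$, we set
\[ h(z)=\sum_jz_j\Delta_j,\qquad Q(z)=\sum_{i\ne j}z_iz_j\Delta_{ij}, \]
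where the second sum runs over ordered pairs. For a finite family
$(y_l)$ in $Y$ we write
$w(y_l)=\sup_{v\in V}(\sum_l|\pa{y_l}v|^2)^{1/2}$. This is its weak
$\ell_2$ norm. In a flat cube, $h(z)$ and $Q(z)$ behave like the first and
second derivatives of a curve of unimodular functions.

\begin{proposition}\label{square}
Under the hypotheses of Proposition~\ref{hoeffding} there is $M_1$ such
that, for $0<\eta\le1$, every $\eta$-flat cube in $U$ has the following
properties.
\begin{enumerate}
\item For all $z\in\{-1,1\}^I$ and $v\in V$,
\[ \left|\re\frac{\pa{Q(z)}v}{\pa{u_\emptyset}v}+|\pa{h(z)}v|^2\right|
\le M_1\eta^{2/3}. \]
\item If $L\le1/\eta$ and $z^1,\dots,z^L$ are independent and uniformly
distributed in $\{-1,1\}^I$, then
$\mathbb E\,w\big(h(z^1),\dots,h(z^L)\big)\le M_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Rotating $v$, we may assume that $\pa{u_\emptyset}v=1$. Put
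$d_j=\pa{\Delta_j}v$ and $d_{ij}=\pa{\Delta_{ij}}v$. The numbers $1+d_i$,
$1+d_j$ and $1+d_i+d_j+d_{ij}$ have modulus one. Expanding their squared
moduli, we find
\[ \re d_{ij}+\re(d_i\overline{d_j})
=-\re\big((\overline{d_i}+\overline{d_j})d_{ij}\big)-\tfrac12|d_{ij}|^2. \]
Multiply by $z_iz_j$ and sum over $i\ne j$. This gives
\[ \re\pa{Q(z)}v+|\pa{h(z)}v|^2
=\sum_j|d_j|^2-2\re\sum_{i\ne j}z_i\overline{d_i}\,z_jd_{ij}
-\frac12\sum_{i\ne j}z_iz_j|d_{ij}|^2. \]
By Proposition~\ref{hoeffding}, $\sum|d_j|\le M$, and $(d_{ij})$ is a
bilinear form of norm at most $M$ on $\ell_\infty(I)$. Since
$|d_j|\le\eta$, the first two sums on the right have modulus at most
$M\eta$. Littlewood's $4/3$ inequality \cite{Li} says that
$\sum|d_{ij}|^{4/3}\le(\sqrt2M)^{4/3}$. Since $|d_{ij}|\le\eta$, the third
sum has modulus at most $(\sqrt2M)^{4/3}\eta^{2/3}$.

(2) We have just seen that $w(\Delta_j)^2\le M\eta$. Replace the signs by
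independent standard Gaussian variables and apply Chevet's inequality
(see \cite[Theorem~3.20]{LT}). With an absolute constant $K$, we get
\[ \mathbb E\,w\big(h(z^1),\dots,h(z^L)\big)\le
K\Big(\mathbb E\Big\|\sum_jg_j\Delta_j\Big\|+\sqrt L\,w(\Delta_j)\Big). \]
The first term is bounded by (B) and Proposition~\ref{hoeffding}. The
second is at most $\sqrt{LM\eta}\le\sqrt M$.
\end{proof}

Now we construct flat cubes on both sides which act on each other. The
use of Ramsey's theorem follows Brunel and Sucheston \cite{BS}. Since the
spaces need not be reflexive, the limits are taken in higher duals, and
in opposite directions on the two sides.

\begin{proposition}\label{cubes}
Suppose that there is a unimodular pair $(Y_0,Z_0,U_0,V_0)$ in which
$Y_0$ is infinite dimensional and has nontrivial type. Then there are a
unimodular pair $(Y,Z,U,V)$, with $Y$ and $Z$ of nontrivial type, and
$c>0$ with the following property. For every $\eta>0$ there are a finite
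set $I$ and $\eta$-flat cubes $(u_S)_{S\subset I}$ in $U$ and
$(v_S)_{S\subset I}$ in $V$ such that $\pa{u_S}{v_{S'}}$ depends only on
$S\cap S'$ and
\[ \Big|\sum_{j\in I}\pa{\Delta_j}{\Delta_j'}\Big|\ge c. \]
\end{proposition}
\begin{proof}
By Proposition~\ref{enlarge} we may assume that $Z_0=Y_0^*$. Let
$(Y_1,Z_1,U_1,V_1)$ be the ultrapower of the given pair along a free
ultrafilter on $\mathbb N$. Let $(Y,Z,U,V)$ be the pair which
Proposition~\ref{enlarge} produces from it, with $Y=Y_1^{**}$,
$Z=Y_1^{***}$, and $U$, $V$ weak-$*$ compact. Take $D(\cdot)$ so that
Proposition~\ref{hoeffding} holds on both sides of this pair. Let $C$ be
the constant in (D) for $Y_0$ and put $\gamma=C^{-2}$. Fix a large
integer $N$ and put $\epsilon=\gamma/(8N)$.

\smallskip
\emph{Step 1.} For each $n\ge N$ take $e_i$ and $e_i^*$ as in (D). For a
subset $\tau$ of $\{1,\dots,n\}$ with $N$ elements, the vectors
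\[ x_\tau=\frac1{C\sqrt N}\sum_{i\in\tau}e_i,\qquad
x^*_\tau=\frac1{C\sqrt N}\sum_{i\in\tau}e_i^* \]
have norm at most one. By (\ref{maurey}) there is $k$, independent of $n$
and $\tau$, for which we can choose $u^1_\tau,\dots,u^k_\tau\in U_0$ and
$v^1_\tau,\dots,v^k_\tau\in V_0$ whose averages are within $\epsilon$ of
$x_\tau$ and $x^*_\tau$. In this proof a bar denotes the average over the
upper index. Then
\begin{equation}\label{mean}
\Big|\re\pa{\bar u_\tau}{\bar v_\sigma}-\frac{\gamma|\tau\cap\sigma|}N\Big|
\le2\epsilon,\qquad
\|\bar v_\sigma-\bar v_{\sigma'}\|\le\frac2{\sqrt N}
\quad\mbox{if }|\sigma\setminus\sigma'|=1.
\end{equation}

Order $\Lambda=\{1,\dots,N\}\times\mathbb Z$ lexicographically, and
identify $\tau\in\mathbb Z^N$ with the subset $\{(j,\tau_j):j\le N\}$ of
$\Lambda$. Enumerate the countably many formal expressions
\[ \Big\|\sum_\tau c_\tau u^\alpha_\tau\Big\|,\qquad
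\Big\|\sum_\sigma c_\sigma v^\beta_\sigma\Big\|,\qquad
\pa{u^\alpha_\tau}{v^\beta_\sigma}, \]
where $\alpha,\beta\le k$, $\tau,\sigma\in\mathbb Z^N$, and the sums are
finite with complex rational coefficients. Each expression involves a
finite subset of $\Lambda$. An increasing injection of that subset into
$\{1,\dots,n\}$ gives the expression a value, which is bounded
independently of $n$. By Ramsey's theorem, for each $m$ there are $n$ and
an increasing injection
\[ \varphi_m:\{1,\dots,N\}\times\{-m,\dots,m\}\to\{1,\dots,n\} \]
such that each of the first $m$ expressions varies by less than $1/m$ over
all increasing injections into the range of $\varphi_m$.

For $\tau\in\mathbb Z^N$, let $u^\alpha_\tau\in U_1$ and
$v^\beta_\tau\in V_1$ now denote the classes of the sequences
$(u^\alpha_{\varphi_m(\tau)})_m$ and $(v^\beta_{\varphi_m(\tau)})_m$. They
satisfy (\ref{mean}). Moreover, the three expressions above do not change
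when a strictly increasing map is applied to each of the $N$ coordinates.
In particular, $\pa{u^\alpha_\tau}{v^\beta_\sigma}$ depends only on
$\alpha$, $\beta$ and the signs of the integers $\tau_j-\sigma_j$.

\smallskip
\emph{Step 2.} Fix $\alpha$ and omit it from the notation. Let
$S\subset\{1,\dots,N\}$ and fix the coordinates $\tau_j$, $j\in S$. Along
a sequence of indices in which all the other coordinates increase
strictly, $(u_\tau)$ is isometrically equivalent to each of its
subsequences. By (A) one of these is weakly Cauchy, and hence so is the
whole sequence. Any two such sequences of indices have subsequences which
can be interlaced to form a third. It follows that $u_\tau$ has a weak-$*$
limit in $Y=Y_1^{**}$ as $\min_{j\notin S}\tau_j\to+\infty$. Let
$u_S\in U$ be this limit when $\tau_j=0$ for all $j\in S$.

We check that $(u_S)$ is a cube. Let $W$ be the closed span of the vectors
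$u_\tau$. Adding 1 to the $j$-th coordinate of the indices induces an
isometry $\Theta_j$ of $W$. Its bitranspose is an isometry of
$W^{**}\subset Y$. If $j\notin S$, then $\Theta_j^{**}u_S=u_S$. If
$j\in S$, then $(\Theta_j^{**})^ru_S$ is the limit defined above with
$\tau_j=r$ in place of $\tau_j=0$. Since the joint limit defining
$u_{S\setminus\{j\}}$ exists, these vectors converge weak-$*$ to
$u_{S\setminus\{j\}}$ as $r\to\infty$. The cube inequality now follows from
the weak-$*$ lower semicontinuity of the norm.

In the same way, but letting the free coordinates tend to $-\infty$, we
get from the vectors $v^\beta_\sigma\in Y_1^*$ a cube $(v^\beta_S)$ in
$V\subset Y_1^{***}$. We have
\[ \pa{u^\alpha_S}{v^\beta_{S'}}
=\lim_\sigma\lim_\tau\pa{u^\alpha_\tau}{v^\beta_\sigma}. \]
In this limit $\tau_j=\sigma_j$ for $j\in S\cap S'$, and eventually
$\tau_j>\sigma_j$ for all other $j$. So the value depends only on $\alpha$,
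$\beta$ and $S\cap S'$. In particular
$\pa{\bar\Delta_j}{\bar\Delta'_j}=\pa{\bar u_{\{j\}}}{\bar v_{\{j\}}}
-\pa{\bar u_\emptyset}{\bar v_\emptyset}$, and (\ref{mean}) gives
\begin{equation}\label{first}
\re\pa{\bar\Delta_j}{\bar\Delta'_j}\ge\frac\gamma N-4\epsilon
=\frac\gamma{2N},\qquad\|\bar\Delta'_j\|\le\frac2{\sqrt N}.
\end{equation}

\smallskip
\emph{Step 3.} Given $\eta$, put $\eta_1=\min\{\eta,\gamma/(16D(\eta))\}$.
The function $D$ does not depend on $N$, so we may suppose that
$4D(\eta_1)/\sqrt N\le\gamma/4$. For each $\alpha$ choose a set
$J_\alpha$ of at most $D(\eta_1)$ indices whose removal makes
$(u^\alpha_S)$ $\eta_1$-flat. Since $\|\Delta^\alpha_j\|\le2$,
(\ref{first}) yields
\[ \frac1k\sum_{\alpha=1}^k\sum_{j\notin J_\alpha}
\re\pa{\Delta_j^\alpha}{\bar\Delta'_j}
\ge\frac\gamma2-\frac{4D(\eta_1)}{\sqrt N}\ge\frac\gamma4. \]
Hence there are $\alpha$ and $\beta$ with
$\sum_{j\notin J_\alpha}\re\pa{\Delta_j^\alpha}{\Delta_j^{\prime\,\beta}}
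\ge\gamma/4$. Choose a set $J'$ of at most $D(\eta)$ indices whose
removal makes $(v^\beta_S)$ $\eta$-flat. Omitting these indices changes
the last sum by at most $2\eta_1D(\eta)\le\gamma/8$. So the restrictions
of the two cubes to $I=\{1,\dots,N\}\setminus(J_\alpha\cup J')$ are as
required, with $c=\gamma/8$.
\end{proof}

\begin{theorem}\label{pair}
If $(Y_0,Z_0,U_0,V_0)$ is a unimodular pair and $Y_0$ has nontrivial
type, then $Y_0$ is finite dimensional.
\end{theorem}
\begin{proof}
Suppose not, and take $(Y,Z,U,V)$ and $c$ from Proposition~\ref{cubes}.
Let $M$ and $M_1$ be constants for which Propositions~\ref{hoeffding} and
\ref{square} hold on both sides of this pair. Fix a positive integer $L$.
For $\eta\le1/L$ consider the two cubes given by
Proposition~\ref{cubes}. Multiplying the second cube by a scalar of
modulus one, we may assume that $a_\eta=u_\emptyset$ and
$b_\eta=v_\emptyset$ satisfy $\pa{a_\eta}{b_\eta}=1$.

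Put $\kappa_T=\pa{\Delta_T}{v_I}$. Then
$\pa{u_S}{v_{S'}}=\pa{u_{S\cap S'}}{v_I}=\sum_{T\subset S\cap S'}\kappa_T$.
M\"obius inversion in $S$ and $S'$ shows that
\begin{equation}\label{orth}
\pa{\Delta_T}{\Delta'_T}=\kappa_T,\qquad
\pa{\Delta_T}{\Delta'_{T'}}=0\quad\mbox{for }T\ne T'.
\end{equation}
By Proposition~\ref{square}(2) there are $z^1,\dots,z^L\in\{-1,1\}^I$ such
that both $(h(z^l))_l$ and $(h'(z^l))_l$ have weak $\ell_2$ norm at most
$2M_1$. Define
\[ y_\eta=-\sum_{l=1}^LQ(z^l),\qquad f_\eta=-\sum_{l=1}^LQ'(z^l). \]
These vectors have norm at most $LM$, and
$\pa{y_\eta}{b_\eta}=\pa{a_\eta}{f_\eta}=0$ by (\ref{orth}).
Proposition~\ref{square}(1) gives
\begin{equation}\label{range}
-LM_1\eta^{2/3}\le\re\frac{\pa{y_\eta}v}{\pa{a_\eta}v}
\le4M_1^2+LM_1\eta^{2/3}\qquad(v\in V).
\end{equation}
The same bounds hold for $\re(\pa u{f_\eta}/\pa u{b_\eta})$, $u\in U$.

For $z,z'\in\{-1,1\}^I$, let $zz'$ be the coordinatewise product. By
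(\ref{orth}),
\[ \pa{Q(z)}{Q'(z')}=2\sum_{i\ne j}z_iz_i'z_jz_j'\,\kappa_{\{i,j\}}
=2\pa{Q(zz')}{v_I}. \]
Since $\pa{u_\emptyset}{v_I}=1$, Proposition~\ref{square}(1) with $v=v_I$
shows that
\[ \re\pa{y_\eta}{f_\eta}\le
-2\sum_{l,m=1}^L|\pa{h(z^lz^m)}{v_I}|^2+2L^2M_1\eta^{2/3}. \]
Each term of the sum with $l=m$ equals
$|\sum_j\kappa_{\{j\}}|^2\ge c^2$. Therefore
\begin{equation}\label{large}
\re\pa{y_\eta}{f_\eta}\le-2Lc^2+2L^2M_1\eta^{2/3}.
\end{equation}

Now let $\eta$ run through a null sequence, and pass to an ultrapower of
$(Y,Z,U,V)$. It is a unimodular pair by Proposition~\ref{enlarge}. By
(\ref{range}), the classes $a$, $b$, $y$, $f$ of our four sequences
satisfy the hypotheses of Proposition~\ref{ineq} with $\mu=\nu=4M_1^2$.
Together with (\ref{large}), this gives $2Lc^2\le256M_1^4$. Since $c$ and
$M_1$ do not depend on $L$, we have a contradiction.
\end{proof}

We can now prove the result stated in the introduction.

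\begin{theorem}\label{main}
Let $X$ be an infinite dimensional complex Banach space with the
alternative Daugavet property. Then $X$ and $X^*$ contain $\ell_1^n$'s
uniformly.
\end{theorem}
\begin{proof}
Otherwise $X$ has nontrivial type by (B). According to \cite{MO}, the
alternative Daugavet property holds if and only if, for all $x\in S_X$ and
$\epsilon>0$, the ball $B_X$ is the closed convex hull of
$\mathbb T\{y\in B_X:\|x+y\|>2-\epsilon\}$. The usual countable exhaustion
therefore gives a separable infinite dimensional subspace $X_0$ of $X$
with the same property. Both $X_0$ and $X_0^*$ have nontrivial type, so
neither contains $\ell_1$. By Proposition~\ref{mcgregor} and
Theorem~\ref{pair}, $X_0^*$ is finite dimensional. This is a
contradiction.
\end{proof}

\begin{corollary}
Let $X$ be an infinite dimensional complex Banach space of nontrivial
type. Then $n(X)<1$ for every equivalent norm, and so also $n_u(X)<1$ and
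$n^{(k)}(X)<1$ for all $k$. If $X$ is separable, the numerical indices of
its equivalent norms form exactly the interval $[1/e,1)$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{main}. Every complex space
has numerical index at least $1/e$ (see \cite{KMP}), and in the separable
case every value in $[1/e,1)$ occurs \cite{FMP}.
\end{proof}

Theorem~\ref{pair} also has a finite dimensional form, in which
McGregor's condition only needs to hold approximately.

\begin{corollary}
For all $n$ and $\epsilon>0$ there are $d$ and $\delta>0$ with the
following property. Let $E$ be a complex normed space with
$d\le\dim E<\infty$ such that $|x^*(x)|\ge1-\delta$ for all
$x\in ext(B_E)$ and $x^*\in ext(B_{E^*})$. Then $E$ contains a
$(1+\epsilon)$-isomorphic copy of $\ell_1^n$.
\end{corollary}
\begin{proof}
Otherwise there is a counterexample $E_m$ for $d=m$ and $\delta=1/m$, for
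every $m$. By (B) the spaces $E_m$ and $E_m^*$ have type $p$ with a common
constant, for some $p>1$. The proof of Proposition~\ref{enlarge}(2) shows
that an ultraproduct of $(E_m,E_m^*,ext(B_{E_m}),ext(B_{E_m^*}))$ along a
free ultrafilter is a unimodular pair. It is infinite dimensional and has
type $p$, contrary to Theorem~\ref{pair}.
\end{proof}

We close with a remark which depends on the recent preprint \cite{OA}. It
is shown there that a space with the approximation property has nontrivial
type whenever the space and its dual have finite cotype. Combined with
Theorem~\ref{main}, this gives the following. If an infinite dimensional
complex space $X$ has the approximation property and the alternative
Daugavet property, then $X$ or $X^*$ contains $\ell_\infty^n$'s uniformly.

\end{document}
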